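\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\xX}{\mathcal{X}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\zZ}{\mathcal{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\hHom}{\mathcal{H}om}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Cone}{Cone}

\title{{\bf A short proof of properness and wall-crossing
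for moduli spaces of stable quotients}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Toda's moduli spaces of $\epsilon$-stable quotients interpolate between
stable maps to a Grassmannian and the stable quotients of
Marian--Oprea--Pandharipande. We give short proofs of his theorems that
these spaces are proper Deligne--Mumford stacks and that their virtual
classes satisfy a wall-crossing formula. Both follow from the properness
of two morphisms, the Pl\"ucker morphism and the contraction of rational
tails. We use neither birational geometry of surfaces, nor weighted
pointed curves, nor torus localization.
\end{abstract}

\section{Introduction}
The aim of this paper is to simplify the proof of the main theorem of
Toda~\cite{Toda} on $\epsilon$-stable quotients, recalled below as
Theorem~\ref{thm:main}. The same method proves his wall-crossing formula
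for virtual classes, Theorem~\ref{thm:wcf}.

\subsection{Stable maps and stable quotients}
We work over $\mathbb{C}$, and Chow groups have rational coefficients.
Fix integers $g,m,d\ge 0$ and $1\le r\le n$, and put $N=\binom{n}{r}$.
A \emph{quasi-stable curve} is a connected projective nodal curve $C$ of
genus $g$ with distinct smooth markings $p_1,\dots,p_m$. Such curves form
a smooth algebraic stack $\mM$. We write
$\omega^{\log}=\omega_C(p_1+\dots+p_m)$.

A degree $d$ map from $C$ to the Grassmannian
$\GG(r,n)\subset\PP^{N-1}$ amounts to a locally free quotient
$\oO_C^{\oplus n}\twoheadrightarrow Q$ of rank $n-r$ and degree $d$.
Kontsevich's space $\overline{M}_{g,m}(\GG(r,n),d)$ parameterizes those
with finitely many automorphisms~\cite{Kon}. In the space
$\overline{Q}_{g,m}(\GG(r,n),d)$ of~\cite{MOP}, the sheaf $Q$ may have
torsion away from the nodes and markings, but
$\omega^{\log}\otimes(\det Q)^{\epsilon}$ must be ample for all
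$\epsilon>0$.

\subsection{$\epsilon$-stable quotients}
Toda asks for this ampleness for a single real number $\epsilon>0$, and
allows torsion of length at most $1/\epsilon$ at each point. We
abbreviate the resulting moduli stacks by
\[
X^{\epsilon}=\overline{Q}^{\epsilon}_{g,m}(\GG(r,n),d),\qquad
Y^{\epsilon}=\overline{Q}^{\epsilon}_{g,m}(\GG(1,N),d).
\]

\begin{thm}[{\cite[Theorem~1.1]{Toda}}]\label{thm:main}
(i) The stack $X^{\epsilon}$ is proper and Deligne--Mumford, and it
carries a perfect obstruction theory. If $2g-2+m>0$, it has a proper
morphism to $\overline{M}_{g,m}$.

(ii) There are
$0=\epsilon_0<\epsilon_1<\dots<\epsilon_k<\epsilon_{k+1}=\infty$ such
that $X^{\epsilon}$ is constant on each interval
$(\epsilon_{i-1},\epsilon_i]$.

(iii) We have $X^{\epsilon}\cong\overline{M}_{g,m}(\GG(r,n),d)$ for
$\epsilon>2$, and $X^{\epsilon}\cong\overline{Q}_{g,m}(\GG(r,n),d)$ for
$0<\epsilon\le 1/d$.
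\end{thm}

Here and below, $\epsilon=\infty$ stands for any value greater than $2$.
The stacks are related by the Pl\"ucker morphism
$\iota^{\epsilon}\colon X^{\epsilon}\to Y^{\epsilon}$ and by a morphism
$c_{\epsilon,\epsilon'}\colon Y^{\epsilon}\to Y^{\epsilon'}$ contracting
rational tails. Both are constructed in Subsection~\ref{subsec:mor}.

\begin{thm}[{\cite[Theorem~1.2]{Toda}}]\label{thm:wcf}
Let $n\ge 2$, and let $\epsilon\ge\epsilon'>0$ with
$2g-2+m+\epsilon'd>0$. Then
\[
c_{\epsilon,\epsilon'*}\,\iota^{\epsilon}_{*}[X^{\epsilon}]^{\vir}
=\iota^{\epsilon'}_{*}[X^{\epsilon'}]^{\vir}
\quad\text{in }A^{\GL_n}_{*}(Y^{\epsilon'}).
\]
The same holds if both virtual classes are first capped with
$\prod_i\ev_i^{*}\gamma_i$, where $\gamma_i\in A^{*}_{\GL_n}(\GG(r,n))$.
\end{thm}

The degenerate case $n=1$ is settled in Remark~\ref{rmk:n=1}.

Both proofs rest on the diagram
\begin{equation}\label{eq:diagram}
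\overline{M}_{g,m}(\PP^{N-1},d)=Y^{\infty}
\xrightarrow{\ c_{\infty,\epsilon}\ }Y^{\epsilon}
\xleftarrow{\ \iota^{\epsilon}\ }X^{\epsilon}.
\end{equation}
We show that the two arrows are proper before knowing that $Y^{\epsilon}$
is separated. This is easy because, in the valuative criterion for either
arrow, an $\epsilon$-stable limit is part of the given data. We never
have to construct one from a generic fiber alone, or to compare two of
them. Since the first arrow is surjective for $N\ge 2$, separatedness,
completeness and finiteness of automorphisms then follow formally.

For Theorem~\ref{thm:wcf}, we let the bundle $\oO_C^{\oplus n}$ vary. The
arrows stay proper, while the stacks $X^{\epsilon}$ become smooth and
birational to each other. The formula is the specialization of an
equality of ordinary fundamental cycles.

\subsection{Relation to other works}
In~\cite{Toda}, the moduli space is built as a quotient stack after a
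very ampleness estimate, and automorphisms are checked case by case.
Separatedness is derived from the uniqueness of log canonical models.
Completeness is derived from Hassett's spaces~\cite{Has} and a study of
the limit sheaf at the nodes. Properness was proved for small $\epsilon$
in~\cite{MOP}, and for general GIT targets in~\cite{CKM}. These proofs
also treat separatedness and completeness one at a time, by modifying
fibered surfaces. For recent extensions see~\cite{HM,Ste}.

Theorem~\ref{thm:wcf} is obtained in~\cite{Toda} by localization and a
reduction to genus zero, following~\cite{MOP}. Manolache~\cite{Man}
compares the two extreme chambers by virtual push-forward from an
auxiliary moduli space. Zhou~\cite{Zhou} treats general GIT targets by
localization on a master space.

We borrow the following ideas. The morphisms in (\ref{eq:diagram}) come
from \cite{PR,MM,MOP,Toda}. Constructing the contraction by a determinant
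follows Campbell~\cite{Cam}, who works over a fixed smooth curve. The
obstruction theory and the elementary parts (ii), (iii) of
Theorem~\ref{thm:main} are handled as in~\cite{MOP,Toda}. For stable maps
to $G/P$, the description of the virtual class by varying the trivial
bundle is due to Behrend~\cite{Beh}. Lemmas~\ref{lem:smooth}
and~\ref{lem:cone} extend it to quotients with torsion, and over a fixed
smooth curve the smoothness goes back to Laumon~\cite{Lau}. What we have
not seen elsewhere is the deduction of the two theorems from the relative
properness of (\ref{eq:diagram}).

\subsection{Results used}
Throughout, $R$ is a discrete valuation ring with fraction field $K$.
Besides general facts on stacks~\cite{LMB} and virtual
classes~\cite{BF,Kre}, the proof of Theorem~\ref{thm:main} uses the
following.

\begin{itemize}
\item[(A)] For a vector bundle $E$ on a family of curves $\pi$, the
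relative Quot space of quotients $E\twoheadrightarrow Q$ of given rank
and degree is proper~\cite{Gro}. In particular, a quotient over $K$ has a
unique flat extension over $R$. Where the kernel $S$ is locally free,
$(\dR\pi_{*}\hHom(S,Q))^{\vee}$ is a relative obstruction theory,
compatible with base change (see \cite{MO,MOP,Kuhn}).

\item[(B)] The stack $\overline{M}_{g,m}(\PP^k,d)$ is proper. Hence a
stable map over $K$ to a projective $R$-scheme has at most one stable
extension, and it has one after a finite extension of $K$. A family of
non-constant maps from quasi-stable curves has a stabilization,
compatible with base change, and so does a family of quasi-stable curves
with $2g-2+m>0$. Stabilization contracts connected genus zero subcurves
on which $\omega^{\log}$ has degree at most $0$, and is an isomorphism
elsewhere~\cite{Kon,BM,Knu}.

\item[(C)] Let $\rho\colon C\to C'$ be a morphism of families of curves
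over $B$, and let $F$ be a vector bundle on $C$ whose $H^1$ vanishes on
every fiber of $\rho$. Then $\rho_{*}F$ is flat over $B$ and commutes
with base change on $B$ \cite[Corollary~1.5]{Knu}.

\item[(D)] A perfect obstruction theory relative to a smooth
pure-dimensional stack induces an absolute one with the same virtual
class \cite[Proposition~3]{KKP}.
\end{itemize}

\section{Stable quotients}\label{sec:sq}
In this section we set up the moduli stacks, prove
Theorem~\ref{thm:main} (ii) and (iii), and construct the diagram
(\ref{eq:diagram}).

\subsection{Definition of $\epsilon$-stable quotients}
Let $E$ be a vector bundle of rank $n$ on a quasi-stable curve $C$.
\emph{For Theorem~\ref{thm:main}, the reader may take $E$ trivial
throughout.} For use in Section~\ref{sec:wcf}, we assume only that $E$ is
\emph{numerically flat}, that is, semistable of degree zero on the
normalization of each component. Then $\wedge^rE$ is numerically flat,
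and $E$ is trivial on connected subcurves of genus zero.

A \emph{quasi-stable quotient} is an exact sequence
\[
0\to S\to E\to Q\to 0
\]
in which $Q$ has rank $n-r$ and degree $d$, and is locally free near the
nodes and markings. The sheaf $S$ is then locally free, and we put
$L=\det S^{\vee}$. Let $\ell(x)$ be the length of the torsion of $Q$ at
$x$. We call $x$ a \emph{base point} if $\ell(x)>0$. For a subcurve
$P\subset C$, put
\[
w_P=\deg\omega^{\log}|_P,\qquad d_P=\deg L|_P.
\]

\begin{defi}[\cite{Toda}]
A quasi-stable quotient is \emph{$\epsilon$-stable} if
\begin{equation}\label{eq:stab}
w_P+\epsilon d_P>0\quad\text{and}\quad \epsilon\,\ell(x)\le 1
\end{equation}
for all irreducible components $P$ and all points $x$ of $C$.
\end{defi}

The first condition says that $\omega^{\log}\otimes L^{\epsilon}$ is
ample, and it forces $2g-2+m+\epsilon d>0$. By the theory of elementary
divisors, $\ell(x)$ is the order of vanishing at $x$ of
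\begin{equation}\label{eq:u}
u\colon L^{-1}=\wedge^rS\to\wedge^rE.
\end{equation}
The saturation of $u$ has degree at most $0$ on each component $P$, so
$d_P\ge\sum_{x\in P}\ell(x)$. In particular, all $d_P$ and $\ell(x)$ lie
between $0$ and $d$. When $S$ has rank one, we denote the quotient by
$u$.

\subsection{Moduli spaces and virtual classes}
\begin{lem}\label{lem:ft}
The stack $X^{\epsilon}$ is open in the relative Quot space over $\mM$.
It is of finite type, with separated diagonal.
\end{lem}
\begin{proof}
In a family of curves, the nodes, the markings and the points where $Q$
is not locally free form closed subsets. So quasi-stability is an open
condition. Ampleness is open and the vanishing order of $u$ is upper
semicontinuous, so (\ref{eq:stab}) is open too.

A component with $w_P\le 0$ has $d_P\ge 1$, so there are at most $d$ of
them. Since $w_P\ge -2$ and $\sum_P w_P=2g-2+m$, there are at most
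$2g-2+m+2d$ other components. Thus $X^{\epsilon}$ lies over a finite type
open substack of $\mM$. The diagonal of $\mM$ is separated, so the lemma
follows from (A).
\end{proof}

On the universal curve, $\hHom(S,Q)$ is flat over $X^{\epsilon}$. Hence
$\dR\pi_{*}\hHom(S,Q)$ is perfect of amplitude $[0,1]$, and its rank is
\[
\chi(S,Q)=nd+r(n-r)(1-g).
\]
So (A) gives a $\GL_n$-equivariant perfect obstruction theory for
$X^{\epsilon}\to\mM$. It defines $[X^{\epsilon}]^{\vir}$ once we know
that $X^{\epsilon}$ is Deligne--Mumford.

\subsection{Walls and chambers}
\begin{proof}[Proof of Theorem~\ref{thm:main} (ii), (iii)]
The inequalities in (\ref{eq:stab}) that depend on $\epsilon$ are
\[
\epsilon>1/d_P\ \ (w_P=-1),\qquad
\epsilon>2/d\ \ (w_P=-2),\qquad
\epsilon\le 1/\ell(x).
\]
The middle one occurs only if $C=\PP^1$ and $m=0$. Take the $\epsilon_i$
to be $1/d,\dots,1/2,1$, together with $2/d$ if $g=m=0$. (There are none
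if $d=0$.) Then the validity of each inequality is constant on
$(\epsilon_{i-1},\epsilon_i]$, which proves (ii).

For $\epsilon>2$, condition (\ref{eq:stab}) says that $Q$ is locally free
and that $w_P>0$ whenever $d_P=0$. This defines a stable map. For
$\epsilon\le 1/d$, the bound on $\ell$ is automatic. Ampleness for such
an $\epsilon$ implies it for all smaller values by (ii), and for all
larger values because $d_P\ge 0$. This proves (iii).
\end{proof}

\subsection{Morphisms between the moduli spaces}\label{subsec:mor}
In a family, the map (\ref{eq:u}) is injective on fibers, so its cokernel
is flat. Passing from $S\subset E$ to $\wedge^rS\subset\wedge^rE$ changes
neither $L$ nor $\ell$, so one is $\epsilon$-stable if and only if the
other is. This defines a representable morphism
$\iota^{\epsilon}\colon X^{\epsilon}\to Y^{\epsilon}$.

In the rest of this section $S$ has rank one. A \emph{tail} is a
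connected unmarked subcurve $T$ of genus zero that meets the rest of $C$
in exactly one point $x_T$. Equivalently, it is a connected subcurve
$T\ne C$ with $w_T=-1$. A \emph{contraction of tails} is a morphism
$\rho\colon C\to C'$ of families of quasi-stable curves that, on each
geometric fiber, collapses some disjoint tails and maps the rest of the
curve isomorphically. By (C), we then have $\rho_{*}\oO_C=\oO_{C'}$, and
$E=\rho^{*}E'$ for the numerically flat bundle $E'=\rho_{*}E$.

\begin{lem}\label{lem:push}
Let $\rho$ be a contraction of tails. A family of quasi-stable quotients
$u\colon L^{-1}\to\rho^{*}E'$ determines a family of quasi-stable
quotients $\rho_{\#}u\colon L'^{-1}\to E'$, compatibly with base change.
On a geometric fiber, $\rho_{\#}u$ is the composition
\[
L^{-1}|_{C'}\Bigl(-\sum_T d_Tx_T\Bigr)\hookrightarrow L^{-1}|_{C'}
\xrightarrow{\ u\ }E',
\]
where $T$ runs over the collapsed tails.
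\end{lem}
\begin{proof}
The bundle $L$ has non-negative degree on each component of the tree $T$.
So $H^1(T,L)=H^1(T,L(-x_T))=0$ and $h^0(T,L(-x_T))=d_T$. By (C), the
sheaf $F=\rho_{*}L$ is flat and commutes with base change. On a fiber, it
is an extension of $L|_{C'}$ by a torsion sheaf of length $d_T$ at each
smooth point $x_T$. Hence $F$ locally has resolutions
$0\to F_1\to F_0\to F\to 0$ by vector bundles of ranks $k$ and $k+1$. The
wedge product $F_0\otimes\wedge^kF_1\to\wedge^{k+1}F_0$ induces a map
$F\to\det F$, independent of the resolution. On a fiber, this map kills
the torsion and gives the inclusion
$L|_{C'}\subset L|_{C'}(\sum d_Tx_T)$. We set $L'=\det F$ and let
$\rho_{\#}u$ be the dual of $E'^{\vee}\to\rho_{*}L\to L'$.
\end{proof}

Note that $\rho_{\#}u$ has length $d_T$ at $x_T$, and that a subcurve $P$
of a fiber of $C'$ satisfies
\begin{equation}\label{eq:same}
w_P=w_{\rho^{-1}(P)},\qquad d_P=d_{\rho^{-1}(P)}.
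\end{equation}
Call a tail \emph{$\epsilon$-light} if $\epsilon d_T\le 1$. An
$\epsilon$-stable quotient has no such tail.

\begin{prop}\label{prop:c}
Let $\epsilon\ge\epsilon'$ and $2g-2+m+\epsilon'd>0$. For a family $u$ of
$\epsilon$-stable quotients, there is a unique contraction of tails
$\rho$ that collapses the maximal $\epsilon'$-light tails of each fiber.
The family $c_{\epsilon,\epsilon'}(u):=\rho_{\#}u$ is
$\epsilon'$-stable.
\end{prop}
\begin{proof}
Say ``light'' for ``$\epsilon'$-light''. Two tails that meet are nested
or cover $C$. If two light tails covered $C$, we would have $g=m=0$ and
$\epsilon'd\le 2$. So the maximal light tails are disjoint.

\'Etale locally near a point $b$ of the base, add sections so that each
component of $C_b$ outside the light tails receives three new markings,
and the light tails receive none. The dual graph of a nearby fiber arises
from that of $C_b$ by contracting edges, adding up degrees and markings.
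So the light tails of that fiber are still unmarked, and its other
components have at least three markings. Therefore stabilization with
respect to all the markings gives $\rho$ locally. Since
$\rho_{*}\oO_C=\oO_{C'}$, the morphism $\rho$ is determined by its
fibers. Hence it is unique and the local constructions glue.

The base points of $\rho_{\#}u$ have length at most $1/\epsilon'$. Let
$P$ be a component of a fiber of $C'$. By (\ref{eq:same}) we have
$w_P+\epsilon d_P>0$, which gives $w_P+\epsilon'd_P>0$ if $w_P\ge 0$. If
$w_P<0$, then either $P$ is the whole fiber or $\rho^{-1}(P)$ is a tail
that is not light. In both cases $w_P+\epsilon'd_P>0$.
\end{proof}

This defines $c_{\epsilon,\epsilon'}\colon Y^{\epsilon}\to Y^{\epsilon'}$.
By the formula in Lemma~\ref{lem:push}, it is the contraction described
in~\cite{Toda}, and
$c_{\epsilon,\epsilon'}\circ c_{\infty,\epsilon}=c_{\infty,\epsilon'}$ on
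geometric points. The next lemma recognizes preimages under
$c_{\infty,\epsilon}$.

\begin{lem}\label{lem:recog}
Let $\rho\colon C\to C'$ be a contraction of tails over an algebraically
closed field, and let $u\colon L^{-1}\to\rho^{*}E'$ have no base points.
Suppose that $\rho_{\#}u$ is $\epsilon$-stable, and that $w_P>0$ for
every collapsed component $P$ with $d_P=0$. Then $u$ is $\infty$-stable
and $c_{\infty,\epsilon}(u)=\rho_{\#}u$.
\end{lem}
\begin{proof}
Each collapsed tail $T$ is $\epsilon$-light, because $d_T$ is the length
of $\rho_{\#}u$ at $x_T$. A maximal $\epsilon$-light tail that is not
collapsed would map onto an $\epsilon$-light tail of $C'$, and there is
none. So $\rho$ is the contraction of Proposition~\ref{prop:c}. Finally,
if a component $P$ with $d_P=0$ is not collapsed and meets $k$ collapsed
tails, then
\[
0<w_{\rho(P)}+\epsilon d_{\rho(P)}\le (w_P-k)+k=w_P. \qedhere
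\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
It remains to prove part (i). We may assume $2g-2+m+\epsilon d>0$, since
otherwise $X^{\epsilon}$ is empty.

\subsection{Valuative criterion}
The next two lemmas are the valuative criteria for the two arrows of
(\ref{eq:diagram}). The generic fiber may be singular and may have base
points.

\begin{lem}\label{lem:iota}
Let $u\colon L^{-1}\to\wedge^rE$ be an $\epsilon$-stable family on a
curve $C$ over $R$. Every lift $S_K\subset E_K$ of $u_K$ through
$\iota^{\epsilon}$ extends uniquely to a lift of $u$.
\end{lem}
\begin{proof}
By (A), the only candidate is the flat extension $0\to S\to E\to Q\to 0$.
Let $U\subset C$ be the complement of the base points of $u$. Over $U$,
the map $u$ is a section of the bundle of lines in $\wedge^rE$. This
section lies in the Grassmann bundle of $E$ over $K$, hence everywhere.
So $Q_K$ extends to a locally free quotient of $E|_U$, and this quotient
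is $Q|_U$ because flat extensions are unique. As $U$ contains all nodes
and markings, $Q$ is quasi-stable. The families
$\wedge^rS\subset\wedge^rE$ and $u$ agree over $K$, hence over $R$ by
(A). In particular, $Q$ is $\epsilon$-stable.
\end{proof}

\begin{lem}\label{lem:c}
Let $u'\colon L'^{-1}\to E'$ be an $\epsilon$-stable family on a curve
$C'$ over $R$. A lift of $u'_K$ through $c_{\infty,\epsilon}$ has at most
one extension to a lift of $u'$, and it has one after a finite extension
of $K$.
\end{lem}
\begin{proof}
Let $Z\to C'$ be the bundle of lines in $E'$, a projective $R$-scheme. A
lift consists of a morphism $\rho\colon C\to C'$ and a line subbundle $u$
of $\rho^{*}E'$, so it is given by a map $f\colon C\to Z$. This map is
stable, since a component that it contracts has $d_P=0$ and hence
$w_P>0$. Uniqueness now follows from (B).

For existence, let $f\colon C\to Z$ be the stable extension of $f_K$,
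with corresponding data $\rho$ and $u$. The stabilization of the map
$\rho$ is the identity of $C'$ over $K$, hence over $R$ by the uniqueness
in (B). So $\rho$ contracts some connected genus zero subcurves $T$ with
$w_T\le 0$, and is an isomorphism elsewhere. Since $f$ is stable, it is
not constant on any such $T$.

Let $U\subset C'$ be the complement of the base points of $u'$, and let
$s\colon U\to Z$ be the section defined by $u'$. Then $f=s\circ\rho$ on
$\rho^{-1}(U)$, because this holds over $K$. Hence each $T$ lies over a
base point. Base points are smooth and unmarked, so $\rho$ is a
contraction of tails.

Now $\rho_{\#}u$ and $u'$ agree over $K$, hence over $R$ by (A). By
Lemma~\ref{lem:recog} applied to the closed fiber, $u$ is a lift of $u'$.
\end{proof}

\subsection{Properness of the moduli space}
By Lemmas~\ref{lem:ft}, \ref{lem:iota} and~\ref{lem:c}, the morphisms
$\iota^{\epsilon}$ and $c=c_{\infty,\epsilon}$ are proper. As
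$\iota^{\epsilon}$ is representable, $X^{\epsilon}$ will be proper and
Deligne--Mumford if $Y^{\epsilon}$ is. We may assume $N\ge 2$, because
the stack for $\PP^0$ is closed in the stack for $\PP^1$.

Then $c$ is surjective. Indeed, a point $u'$ of $Y^{\epsilon}$ gives a
map $f\colon C'\to\PP^{N-1}$ once its base points are divided out. At
each base point $x$, attach a copy of $\PP^1$ mapping with degree
$\ell(x)$ onto a line through $f(x)$. By Lemma~\ref{lem:recog}, the
result is a preimage of $u'$.

The stack $Y^{\infty}$ is proper by (B), so its image $Y^{\epsilon}$ is
universally closed. The morphism
\[
\Delta_{Y^{\epsilon}}\circ c=(c\times c)\circ\Delta_{Y^{\infty}}
\]
is proper and $c$ is surjective, so the diagonal $\Delta_{Y^{\epsilon}}$
is universally closed as well. With Lemma~\ref{lem:ft}, this shows that
$Y^{\epsilon}$ is proper. In particular, its automorphism groups are
proper. They are also affine, since they preserve an ample line bundle on
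the curve. So they are finite, and $Y^{\epsilon}$ is Deligne--Mumford.

The perfect obstruction theory comes from the relative one of
Section~\ref{sec:sq} by (D). Stabilizing the curve gives
$X^{\epsilon}\to\overline{M}_{g,m}$, which is proper because its source
is proper and its target is separated. This completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Wall-crossing formula}\label{sec:wcf}
In this section we prove Theorem~\ref{thm:wcf} by letting $E$ vary.

\subsection{Varying the bundle}
Numerical flatness is a bounded and constructible condition in families.
To see this, stratify the base by dual graph, and use the boundedness and
openness of semistability on smooth curves. The condition is equivalent
to $E$ and $E^{\vee}$ being nef \cite[\S 6.4]{Laz}, so it is stable under
generization, and hence open. Thus the pairs $(C,E)$ with $E$ numerically
flat of rank $n$ form a stack $\bB$, smooth and of finite type over
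$\mM$.

A non-zero section of such an $E$ vanishes nowhere. So $h^0(E)\le n$,
with equality only if $E$ is trivial. Therefore the determinantal locus
$\{h^0(E)\ge n\}$ is a closed substack
\[
\bB_0\cong\mM\times B\GL_n\subset\bB.
\]
Its normal bundle is $V=R^1\pi_{*}\mathcal{E}nd(E)$, of rank $gn^2$.

Let $\xX^{\epsilon}\to\bB$ be the stack of $\epsilon$-stable quotients of
$E$ with kernel of rank $r$. Let $\yY^{\epsilon}\to\bB$ be the stack of
$\epsilon$-stable quotients of $\wedge^rE$ with kernel of rank one. Their
restrictions to $\bB_0$ are $[X^{\epsilon}/\GL_n]$ and
$[Y^{\epsilon}/\GL_n]$. The proof of Lemma~\ref{lem:ft} applies to both
stacks. So, for $2g-2+m+\epsilon d>0$, Lemmas~\ref{lem:iota}
and~\ref{lem:c} show that
\[
\iota^{\epsilon}\colon\xX^{\epsilon}\to\yY^{\epsilon},\qquad
c_{\infty,\epsilon}\colon\yY^{\infty}\to\yY^{\epsilon}
\]
are proper, where $c_{\infty,\epsilon}$ replaces $E$ by $\rho_{*}E$. The
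first morphism is representable. The second is of Deligne--Mumford type,
as its fibers parameterize stable maps.

\begin{lem}\label{lem:smooth}
The stack $\xX^{\epsilon}$ is smooth of pure dimension
$\dim\bB+\chi(S,Q)$. If $r<n$, the open substack $\xX^{\circ}$ where $C$
is smooth and $Q$ is locally free is dense.
\end{lem}
\begin{proof}
Let $\tT$ be the stack of triples $(C,S,Q)$ with the given ranks and
degrees, where $S$ is a vector bundle and $Q$ is a coherent sheaf,
locally free near the nodes and markings. The sheaf
$\mathcal{E}xt^1(Q,-)$ has finite support and the higher
$\mathcal{E}xt$ sheaves vanish, so $\Ext^i(Q,-)=0$ for $i\ge 2$. Hence
$\tT$ is smooth over $\mM$, and the stack of extensions of $Q$ by $S$ is
a vector bundle stack over $\tT$. The stack $\xX^{\epsilon}$ is open in
the latter. So it is smooth over $\mM$, of relative dimension
\[
-\chi(S,S)-\chi(Q,Q)-\chi(Q,S)=-\chi(E,E)+\chi(S,Q),
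\]
and $-\chi(E,E)$ is the relative dimension of $\bB$.

As $\xX^{\epsilon}\to\tT$ is smooth, density can be checked in $\tT$.
There the smooth curves are dense. On a smooth curve, $Q=F\oplus\tau$
with $F\ne 0$ locally free and $\tau$ torsion. If $\tau\ne 0$, there is a
non-split extension of $\tau$ by $F$. It has less torsion than $Q$, and
it degenerates to $Q$ when its class is scaled to zero. We conclude by
induction on the length of $\tau$.
\end{proof}

\subsection{The virtual class from a normal cone}
For a stack $\zZ$ over $\bB$, let $\sC(\zZ)$ be the normal cone of
$\zZ\times_{\bB}\bB_0$ in $\zZ$. It is a closed subcone of the pull-back
of $V$. We write $0_V^{!}$ for intersection with the zero section.

\begin{lem}\label{lem:cone}
We have $[X^{\epsilon}]^{\vir}=0_V^{!}[\sC(\xX^{\epsilon})]$ in
$A_{*}^{\GL_n}(X^{\epsilon})$.
\end{lem}
\begin{proof}
We drop $\epsilon$ from the notation. Let $\phi$ be the map from the
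obstruction theory (A) of $\xX\to\bB$ to $\LL_{\xX/\bB}$. By
Lemma~\ref{lem:smooth}, both complexes are perfect of amplitude $[-1,0]$
and have the same rank. Since $h^0(\phi)$ is bijective and $h^{-1}(\phi)$
is surjective, the cone of $\phi$ is a vector bundle placed in degree
$-2$. Its rank is zero, so $\phi$ is an isomorphism.

We have $X=\xX\times_{\bB}\mM$, where $\mM\to\bB$ is given by the trivial
bundle. This fiber product carries two relative perfect obstruction
theories,
\[
\LL_{\xX/\bB}|_X\to\LL_{X/\mM},\qquad
\LL_{\mM/\bB}|_X\to\LL_{X/\xX}.
\]
The first defines $[X]^{\vir}$, by the previous paragraph and base
change. Both induce the absolute obstruction theory
\[
\Cone\bigl(\LL_{\bB}|_X\to\LL_{\xX}|_X\oplus\LL_{\mM}|_X\bigr)\to\LL_X.
\]
Since $\mM$ and $\xX$ are smooth, (D) shows that the second also defines
$[X]^{\vir}$.

The morphism $\mM\to\bB$ is a $\GL_n$-torsor followed by the embedding
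$\bB_0\subset\bB$, and $X\to\xX$ is its base change. So the vector bundle
stack of the second theory has a smooth surjection to $V|_X$, under which
the intrinsic normal cone of $X\to\xX$ is the preimage of $\sC(\xX)|_X$.
Its virtual class is therefore $0_V^{!}[\sC(\xX)]$. Every step is
$\GL_n$-equivariant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wcf}}
We use the fact that specialization to the normal cone commutes with
proper push-forward, in the following form.
\begin{itemize}
\item[(E)] Let $h\colon\zZ\to\yY$ be proper of Deligne--Mumford type,
with $\zZ$ pure-dimensional, and let $\yY_0\subset\yY$ be closed. Then
the map of normal cones $C_{h^{-1}(\yY_0)}\zZ\to C_{\yY_0}\yY$ is proper,
and the push-forward of the fundamental cycle depends only on the cycle
$h_{*}[\zZ]$.
\end{itemize}
See the proof of \cite[Proposition~4.2]{Ful} for schemes, and
\cite[\S 3]{Vis} for Deligne--Mumford stacks. The statement concerns
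cycles rather than classes, so it can be checked on a smooth atlas of
$\yY$, where those references apply.

Suppose first that $r<n$, and let $2g-2+m+\epsilon d>0$. Consider the
proper morphisms
\[
h=c_{\infty,\epsilon}\circ\iota^{\infty}\colon
\xX^{\infty}\to\yY^{\epsilon},\qquad
\iota^{\epsilon}\colon\xX^{\epsilon}\to\yY^{\epsilon}.
\]
By Lemma~\ref{lem:smooth}, their sources contain the same dense open
substack $\xX^{\circ}$, and the two morphisms agree on it. Hence
\[
h_{*}[\xX^{\infty}]=\iota^{\epsilon}_{*}[\xX^{\epsilon}]
\]
as cycles.

The morphism $h$ replaces $(C,E)$ by $(C',E')$ with $E=\rho^{*}E'$. Over
any base, $\rho^{*}$ is an equivalence between numerically flat bundles
on $C'$ and on $C$, and it preserves the trivial bundle. So the two
resulting maps $\xX^{\infty}\to\bB$ give the same preimage of $\bB_0$,
the same bundle $V$, and the same embedding of the normal cone in $V$.
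Thus (E) gives
$h_{*}[\sC(\xX^{\infty})]=\iota^{\epsilon}_{*}[\sC(\xX^{\epsilon})]$ as
cycles on the bundle $V$ over $[Y^{\epsilon}/\GL_n]$. Applying $0_V^{!}$
and Lemma~\ref{lem:cone}, we get
\begin{equation}\label{eq:infty}
c_{\infty,\epsilon*}\,\iota^{\infty}_{*}[X^{\infty}]^{\vir}
=\iota^{\epsilon}_{*}[X^{\epsilon}]^{\vir}.
\end{equation}

The morphisms $c_{\epsilon,\epsilon'}\circ c_{\infty,\epsilon}$ and
$c_{\infty,\epsilon'}$ agree on geometric points. They therefore agree on
reduced coarse moduli spaces, and so have the same push-forward on
rational Chow groups. Applying $c_{\epsilon,\epsilon'*}$ to
(\ref{eq:infty}) and comparing with (\ref{eq:infty}) for $\epsilon'$
proves the formula.

All the cycles above are supported over the closed substacks of
$Y^{\epsilon}$ and $Y^{\epsilon'}$ where every marking is sent into
$\GG(r,n)$. So the formula already holds on the second of these
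substacks. The maps $\ev_i$ factor through it, and the version with
insertions follows from the projection formula.

Finally, suppose that $r=n$. If $d=0$, all the stacks coincide, so let
$d>0$. The sheaf $Q$ is torsion, so there are no obstructions. Hence
$X^{\epsilon}$ is smooth over $\mM$ of relative dimension $nd$, and its
virtual class is its fundamental class. Likewise $Y^{\epsilon'}$ has
relative dimension $d$. As $n\ge 2$, both sides of the formula vanish.
\qed

\begin{rmk}\label{rmk:n=1}
Let $r=n=1$. Again there is nothing to prove for $d=0$, and for $d>0$ the
stacks are smooth of the expected dimension. If $\epsilon\le 1$, the
formula holds because $c_{\epsilon,\epsilon'}$ is the identity on the
dense open substack of smooth curves with a reduced divisor. If
$\epsilon'>1$, both stacks are empty. If $\epsilon'\le 1<\epsilon$, then
$X^{\epsilon}$ is empty and $X^{\epsilon'}$ is not, so the formula fails.
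This last case has to be excluded from the statement in~\cite{Toda}.
\end{rmk}

\end{document}
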